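\documentclass[prx,nofootinbib,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\HNE}{H_{\text{NE}}}
\newcommand{\HE}{H_{\text{E}}}
\newcommand{\rL}{\rho_{\text{L}}}
\newcommand{\rR}{\rho_{\text{R}}}
\begin{document}
\title{Intertwining Exclusion Processes via a Single Commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frassek, de Gier, Li and Verstraete found that the boundary-driven symmetric simple exclusion process is intertwined with an equilibrium process, in both directions, by matrix product operators of bond dimension $2N+1$. We give a short proof. Up to scalar weights, both intertwiners are the exponential of one two-body operator. A commutator checked on two sites then reduces the duality to $\Gamma(x+1)=x\Gamma(x)$, and the inversion formula to the vanishing of a finite difference. The argument uses no exchange algebra, transfer matrix or assumption on the spectrum. It also supplies a normalising factor missing from the original inversion statement, and shows that a genericity condition on the rates cannot be avoided.
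\end{abstract}
\maketitle

\emph{\textbf{Introduction.}}---A duality lets one answer questions about a Markov process by computing in another~\cite{Liggett}. This is most useful when the first process carries a current and the second obeys detailed balance. The standard test case is the symmetric simple exclusion process (SSEP) between two reservoirs. At equal reservoir densities its steady state is a product measure. At unequal densities it has long-range correlations, described by the matrix product ansatz of Derrida, Evans, Hakim and Pasquier~\cite{DEHP,Derrida}.

The two situations are nevertheless closely related. A site-by-site change of basis makes the generator block triangular and shows that its spectrum does not depend on the densities~\cite{ADHR,SchutzSandow,FGK}. Tailleur, Kurchan and Lecomte found a non-local map to equilibrium at the hydrodynamic level~\cite{TKL}. On the lattice, Frassek~\cite{Frassek} related the eigenvectors by a power series in a two-body operator, and Frassek, Giardin\`a and Kurchan~\cite{FGK} turned this series into a similarity transformation. Both derivations rest on a conserved charge extracted from Sklyanin's commuting double-row transfer matrices~\cite{Sklyanin}.

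Recently Frassek, de Gier, Li and Verstraete~\cite{FGLV} expressed this map, and a map in the opposite direction, as matrix product operators (MPOs) of bond dimension $2N+1$ on $N$ sites. For each direction, their argument requires a bulk exchange relation with sixteen operator-valued components, two boundary relations with four components each, and a bi-infinite representation of the underlying algebra. That the two maps are mutually inverse is stated there without proof.

In this Letter we obtain both intertwining relations and the inverse from one observation: the MPO is a reweighted exponential $e^Q$, and the commutator of $Q$ with the generator of the chain without its left reservoir is a one-site operator that commutes with $Q$. The intertwiners themselves are those of Refs.~\cite{Frassek,FGK,FGLV}, and $Q$ is the two-body operator of Ref.~\cite{Frassek}. The commutator is an instance of the familiar fact that Yangian generators commute with the Heisenberg chain up to boundary terms~\cite{Yangian}. Our contribution is the proof, which uses no result from these works.

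\emph{\textbf{MPO intertwiners from one commutator.}}---Take $N$ two-level systems with basis $\ket{\nu}$, $\nu\in\{0,1\}^N$, and write $|\nu|=\sum_i\nu_i$. On one site let $s=\ket1\bra0$, $n=\ket1\bra1$ and $z=1-2n$. Let $P_{i,i+1}$ exchange two neighbouring sites. For $a,b>0$ define
\begin{equation}
K=\sum_{i=1}^{N-1}(P_{i,i+1}-1)-\frac{n_N}{b},\quad
H_\epsilon=K+\frac{\epsilon s_1-n_1}{a}.
\label{eq:H}
\end{equation}
We shall see that $H_1$ and $H_0$ are the driven and the equilibrium SSEP in suitable product bases. Put $c=a+b$ and assume
\begin{equation}
c\notin\{1,\dots,N\}.
\label{eq:generic}
\end{equation}

On an auxiliary space with basis $|h)$, $h\in\mathbb Z$, let $T|h)=|h+1)$ and $\hat h|h)=h|h)$. A sequence $w$ gives a boundary vector $(w|=\sum_h w_h(h|$ and an MPO
\begin{equation}
\begin{gathered}
\bra\mu X_w\ket\nu=(w|\mathsf L^{\mu_1\nu_1}\cdots\mathsf L^{\mu_N\nu_N}|0),\\
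\mathsf L=\begin{pmatrix}T&0\\ b+\hat h&T^{-1}\end{pmatrix}.
\end{gathered}
\label{eq:MPO}
\end{equation}
Only $|h|\le N$ is reached, so the bond dimension is $2N+1$. Let $X$ and $X'$ be the operators $X_w$ with weights
\begin{equation}
w_h=\Gamma(c+h)\quad\text{and}\quad
w'_h=\frac{(-1)^{N-h}}{\Gamma(c+h+1)},
\label{eq:weights}
\end{equation}
respectively, and let $\Lambda=c+\sum_i z_i$. By~\eqref{eq:generic}, the weights are finite for $|h|\le N$ and $\Lambda$ is invertible. We claim that
\begin{equation}
H_1X=XH_0,\quad H_0X'=X'H_1,\quad X'X=\Lambda^{-1}.
\label{eq:main}
\end{equation}
The proof has four steps and uses the operator
\begin{equation}
Q=\sum_{i=1}^N s_iJ_i,\qquad J_i=b+\sum_{j>i}z_j .
\end{equation}
It raises $|\nu|$ by one. It commutes with $s_1$, since no $J_i$ involves site $1$.

\emph{Step 1: the MPO is an exponential.} Write $Q=R+s_1J_1$, where $R$ is the same operator on sites $2,\dots,N$. We have $s_1^2=0$ and $J_1R=R(J_1-2)$. Hence
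\[
Q^k=R^k+s_1\sum_{l=0}^{k-1}R^{k-1-l}J_1R^{l},
\]
and the summands $R^{k-1}(J_1-2l)$ form an arithmetic progression. Their sum is $k$ times the mean of the first and the last, so
\[
e^Q=e^R+\tfrac12 s_1\left(J_1e^R+e^RJ_1\right).
\]
The mean of the eigenvalues of $J_i$ on $\ket\mu$ and $\ket\nu$ is $b+h_i$, where $h_i=\sum_{j>i}(1-\mu_j-\nu_j)$. By induction on $N$,
\begin{equation}
\bra\mu e^Q\ket\nu=\prod_{i:\,\mu_i>\nu_i}(b+h_i)
\label{eq:entries}
\end{equation}
if $\mu_i\ge\nu_i$ for all $i$, and the entry is zero otherwise. Reading~\eqref{eq:MPO} from right to left gives the same factors, because the tensor at site $i$ acts on $|h_i)$. Thus
\begin{equation}
\bra\mu X_w\ket\nu=w_h\bra\mu e^Q\ket\nu,\quad h=h_0=N-|\mu|-|\nu|.
\label{eq:weighted}
\end{equation}

\emph{Step 2: the commutator.} The operator $Q-s_iz_{i+1}$ is symmetric in sites $i$ and $i+1$. Therefore
\begin{equation}
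[P_{i,i+1},Q]=[P_{i,i+1},s_iz_{i+1}]=s_{i+1}-s_i .
\label{eq:twosite}
\end{equation}
For the last equality, both sides send $\ket{00}$, $\ket{01}$, $\ket{10}$, $\ket{11}$ to $\ket{01}-\ket{10}$, $-\ket{11}$, $\ket{11}$, $0$. Summing over $i$ and using $[n_N,Q]=b\,s_N$ gives $[K,Q]=-s_1$. This commutes with $Q$, so
\begin{equation}
[K,e^Q]=-s_1e^Q .
\label{eq:comm}
\end{equation}

\emph{Step 3: a scalar recursion.} Let $w$ be any sequence. Fix $\mu,\nu$ and set $x=\bra\mu s_1e^Q\ket\nu=\bra\mu e^Qs_1\ket\nu$. This number vanishes unless $(\mu_1,\nu_1)=(1,0)$. In that case $h=h_1$, so $|h|<N$, and~\eqref{eq:entries} gives $\bra\mu e^Q\ket\nu=(b+h)x$. Since $K$ conserves $|\nu|$, Eqs.~\eqref{eq:weighted} and~\eqref{eq:comm} yield
\begin{align*}
\bra\mu[K,X_w]\ket\nu&=-w_hx,\\
\bra\mu[n_1,X_w]\ket\nu&=(b+h)w_hx,\\
\bra\mu s_1X_w\ket\nu&=w_{h+1}x,\\
\bra\mu X_ws_1\ket\nu&=w_{h-1}x .
\end{align*}
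Combining these according to~\eqref{eq:H},
\begin{multline}
a\,\bra\mu H_\epsilon X_w-X_wH_{\epsilon'}\ket\nu\\
=\left[\epsilon w_{h+1}-(c+h)w_h-\epsilon'w_{h-1}\right]x .
\label{eq:recursion}
\end{multline}
By the functional equation of $\Gamma$, the bracket vanishes for the first sequence in~\eqref{eq:weights} when $(\epsilon,\epsilon')=(1,0)$, and for the second when $(\epsilon,\epsilon')=(0,1)$. This proves both intertwining relations.

\emph{Step 4: the inverse.} On the sector $|\nu|=m$, the operator $\Lambda$ equals $\lambda=c+N-2m$. There, by~\eqref{eq:weighted},
\[
X'X=\sum_{k=0}^{N-m}\frac{Q^k}{k!}\sum_{j=0}^k(-1)^{k-j}\binom kj
\frac{\Gamma(\lambda-j)}{\Gamma(\lambda-j-k+1)} .
\]
For $k\ge1$ the ratio of Gamma functions is a polynomial in $j$ of degree $k-1$. The inner sum is its $k$th finite difference, which is zero. The term $k=0$ is $1/\lambda$. This completes the proof of~\eqref{eq:main}.

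\emph{\textbf{Symmetric Simple Exclusion Process.}}---In the SSEP, neighbouring sites exchange their occupation numbers $\eta_i\in\{0,1\}$ at rate one. Particles enter and leave at rates $\alpha$ and $\gamma$ on the left, and $\delta$ and $\beta$ on the right. The process is driven when $\alpha\beta\ne\gamma\delta$. Set
\[
a=\frac1{\alpha+\gamma},\quad b=\frac1{\beta+\delta},\quad
\rL=a\alpha,\quad \rR=b\delta,
\]
so that $\Delta=\rL-\rR=ab(\alpha\beta-\gamma\delta)\neq0$. In the basis (empty, occupied) let
\[
p_\rho=\begin{pmatrix}1-\rho\\ \rho\end{pmatrix},\quad
u=\begin{pmatrix}-1\\1\end{pmatrix},\quad
B(\rho)=\begin{pmatrix}-\rho&1-\rho\\ \rho&\rho-1\end{pmatrix}.
\]
Probability vectors evolve under the stochastic Hamiltonian
\[
\HNE=\frac{B(\rL)_1}{a}+\sum_{i=1}^{N-1}(P_{i,i+1}-1)+\frac{B(\rR)_N}{b}.
\]
Let $\HE$ be the same operator with both densities replaced by an arbitrary $\rho$. The two equilibrium processes of Ref.~\cite{FGLV} are $\rho=\rR$ and $\rho=\rL$.\footnote{For $\rho=\rL$, the right boundary term printed there as $A_{\text R}/r$ should be read as $A_{\text L}/r$.} Choose any $t\ne0$. Specifying $2\times2$ matrices by their columns, define
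\begin{equation}
\begin{aligned}
U&=(p_{\rR},\,\Delta u)^{\otimes N},&\quad G&=UXS^{-1},\\
S&=(p_\rho,\,tu)^{\otimes N},& G'&=SX'U^{-1}.
\end{aligned}
\label{eq:G}
\end{equation}

\textbf{Theorem.} \emph{Assume~\eqref{eq:generic}.}

(i) \emph{$G$ and $G'$ are MPOs of bond dimension $2N+1$, and}
\[
\HNE\,G=G\,\HE,\qquad \HE\,G'=G'\HNE .
\]

(ii) \emph{$G$ is invertible, with $G^{-1}=\Lambda_{\rm E}G'$. Here $\Lambda_{\rm E}=S\Lambda S^{-1}$ is a sum of one-site operators and commutes with $\HE$. In particular $G^{-1}$ is an MPO of bond dimension linear in $N$.}

(iii) \emph{For driven sets of rates $\boldsymbol\alpha,\boldsymbol\alpha',\boldsymbol\alpha''$ with the same $a$ and $b$, use a common $\rho$ and any $t=t(\boldsymbol\alpha)$. Then the MPOs $\tilde G(\boldsymbol\alpha,\boldsymbol\alpha')=G(\boldsymbol\alpha)G(\boldsymbol\alpha')^{-1}$ satisfy}
\begin{gather*}
\HNE(\boldsymbol\alpha)\,\tilde G(\boldsymbol\alpha,\boldsymbol\alpha')
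=\tilde G(\boldsymbol\alpha,\boldsymbol\alpha')\,\HNE(\boldsymbol\alpha'),\\
\tilde G(\boldsymbol\alpha,\boldsymbol\alpha')\,\tilde G(\boldsymbol\alpha',\boldsymbol\alpha'')
=\tilde G(\boldsymbol\alpha,\boldsymbol\alpha'').
\end{gather*}

\emph{Proof.} We have $B(\rho)u=-u$ and $B(\rho)p_{\rho'}=(\rho-\rho')u$, and tensor powers commute with every $P_{i,i+1}$. Hence
\[
\HNE=UH_1U^{-1},\qquad \HE=SH_0S^{-1}.
\]
Product operators do not change bond dimensions, a sum of one-site operators is an MPO of bond dimension two, and $[H_0,\Lambda]=0$. So~\eqref{eq:main} gives (i) and (ii), and these imply (iii). \hfill$\square$

If $t$ is taken independent of the rates, $\tilde G$ reduces to $U(\boldsymbol\alpha)U(\boldsymbol\alpha')^{-1}$, of bond dimension one. Such rotations between driven processes appear in Ref.~\cite{LIW}.

The proof is now complete. The next three remarks check that the theorem loses nothing relative to Ref.~\cite{FGLV}.

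\emph{The operators are the same.} The two MPOs of Ref.~\cite{FGLV} have tensors $LY^{-1}$ and $Y\tilde L$, with
\[
L=\begin{pmatrix}-F&E\\F&D\end{pmatrix},\quad
\tilde L=\begin{pmatrix}D'&-E'\\F'&F'\end{pmatrix},\quad
Y=(\kappa u,\,p_\rho),
\]
where $(\kappa,\rho)$ is $(a,\rR)$ or $(b,\rL)$. In terms of $C=D+E$, their representation on a basis $e_j$ reads
\[
Ce_j=\frac{c+j}{\Delta}e_{j+1},\quad (D-\rR C)e_j=(b+j)e_j,
\]
with $F=C^{-1}/a$. The right boundary vector is $e_0$, and the left one takes the value $1$ on every $e_j$. Primes denote the substitution $(a,b)\to(-a,-b)$. Note that $F^Ne_0$ is finite exactly when~\eqref{eq:generic} holds.

Take $t=a\kappa/\Delta$ and $|h)=(c)_he_h$, where $(c)_h$ is the Pochhammer symbol. Then $C=T/\Delta$, and $\Delta LY^{-1}$ acts by
\[
p_\rho\mapsto Tp_{\rR}+(b+\hat h)\Delta u,\qquad tu\mapsto T^{-1}\Delta u .
\]
This is $\mathsf L$ in the bases~\eqref{eq:G}, so the first MPO is $\Delta^{-N}G/\Gamma(c)$. For the second take $|h)=(-c)_{-h}e_{-h}$. Then $C'=T^{-1}/\Delta$, and $-(a/\Delta)Y\tilde L$ acts by
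\[
p_{\rR}\mapsto Tp_\rho+(b+\hat h)tu,\qquad \Delta u\mapsto T^{-1}tu .
\]
Since $(-c)_{-h}=(-1)^N\Gamma(c+1)w'_h$, the second MPO is $(\Delta/a)^N\Gamma(c+1)G'$.

The second times the first is therefore $c\,a^{-N}\Lambda_{\rm E}^{-1}$, which is not a scalar even for $N=1$. The inversion statement of Ref.~\cite{FGLV} holds once the conserved factor in (ii) is included. With that normalisation, their composite operator is, up to a scalar, our $\tilde G$ for $t=a\kappa/\Delta$: the extra factor $Y(\boldsymbol\alpha)Y(\boldsymbol\alpha')^{-1}$ used there on each site fixes $u$ and merely aligns the two equilibrium densities.

The exchange relations, which we did not need, can also be read off, with $s$ in the role of the tensor $\mathbf Z$. Applied to $|h)$, the bulk relation $[P_{12},\mathsf L_1\mathsf L_2]=\mathsf L_1s_2-s_1\mathsf L_2$ becomes $[P_{12},e^Q]=s_2-s_1$ on two sites, with $b+h$ in place of $b$. This is~\eqref{eq:twosite}, because $Q^2\propto s_1s_2$. The right boundary relation is $[n,\mathsf L]\,|0)=b\,s\,|0)$, and the left one is the vanishing of the bracket in~\eqref{eq:recursion}.

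\emph{The exact inverse also fits in bond dimension $2N+1$.} Part (ii) gives $4N+2$ directly. For the better bound we use a standard fact: an operator whose Schmidt rank across every cut is at most $\chi$ is an MPO of bond dimension $\chi$, with site-dependent tensors~\cite{TT}.

Cut the chain into $l$ sites on the left and $r=N-l$ on the right, and put $y=h_l\in[-r,r]$. By~\eqref{eq:entries}, a nonzero entry of $X'$ is a function of the right indices times $w'_{y+d}\,q(y)$. Here $d=h_0-h_l$ and the polynomial $q$ depend only on the left indices, and $\deg q\le l-|d|$. The ratio $w'_{y+d}/w'_{y+l}$ is a polynomial in $y$ of degree $l-d$. Hence all the functions $w'_{y+d}\,q(y)$ lie in a space of dimension $2l+1$, and $\Lambda X'$ has rank at most $4l+2$. On the other hand, the right indices with a given $y$ contribute at most two to the rank of $\Lambda X'$, and only one choice has $y=r$. So the rank is also at most $4r+1$. The two bounds add up to $4N+3$, so one of them is at most $2N+1$.

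\emph{The genericity condition is needed.} At $c=N$ the only infinite entry of $X$ is its last diagonal one, and $X\Lambda=(X')^{-1}$ stays finite and can replace $X$. For $c\in\{1,\dots,N-1\}$, however, no invertible intertwiner exists. Indeed $H_0$ is real symmetric, whereas $H_1$ has a Jordan block, as we now show.

The vector $\ket\Omega=\ket{1\cdots1}$ is an eigenvector of both, with eigenvalue $\theta=-1/a-1/b$. For $w_h=\delta_{h,-c}$, Eq.~\eqref{eq:recursion} gives $[H_0,X_w]=0$. Transposing $\bra\Omega X_w$, we find that
\[
\ket v=\sum_{|\nu|=c}\bra\Omega e^Q\ket\nu\,\ket\nu
\]
satisfies $H_0\ket v=\theta\ket v$. Next take $w_h=\Gamma(c+h)$ for $h>-c$ and $w_h=0$ otherwise. For $(\epsilon,\epsilon')=(1,0)$ the bracket in~\eqref{eq:recursion} is then $\delta_{h,-c}$. For $|\nu|=c$ put $x_\nu=\bra\Omega s_1e^Q\ket\nu$. By Step~3, $\bra\Omega e^Q\ket\nu=(b-c)x_\nu=-ax_\nu$ whenever $x_\nu\ne0$. Therefore
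\[
(H_1-\theta)X_w\ket v=-\sum_{|\nu|=c}x_\nu^2\;\ket\Omega .
\]
The right-hand side is nonzero, since $x_\nu=b^{N-c-1}$ when the ones of $\nu$ occupy sites $2,\dots,c+1$. This is the required Jordan block. It is present, for example, for $a=b=1$ and every $N\ge3$.

\emph{\textbf{Physical Applications.}}---Under~\eqref{eq:generic}, $G$ carries a complete eigenbasis of $\HE$ to one of $\HNE$, and $e^{\tau\HNE}=Ge^{\tau\HE}G^{-1}$ at all times $\tau$. The equilibrium steady state is the Bernoulli measure $p_\rho^{\otimes N}=S\ket{0\cdots0}$. To interpret its image, note that the basis dual to $(p_{\rR},\Delta u)$ consists of the one-site observables $1$ and $(\eta-\rR)/\Delta$. Thus $\bra\mu U^{-1}$ takes the expectation of $\prod_{i:\mu_i=1}(\eta_i-\rR)/\Delta$. The choice $\mu=0$ fixes the normalisation of the driven steady state,
\[
\ket{P^{\text{ss}}_{\text{NE}}}=\frac{G\,p_\rho^{\otimes N}}{\Gamma(c+N)} .
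\]
Every stationary expectation is consequently a contraction of an MPO with the Bernoulli measure. For sites $i_1>\dots>i_k$, Eqs.~\eqref{eq:entries} and~\eqref{eq:weighted} with $\nu=0$ evaluate it at once:
\[
\Big\langle\prod_{j=1}^k(\eta_{i_j}-\rR)\Big\rangle
=\Delta^k\prod_{j=1}^k\frac{b+N-i_j-j+1}{a+b+N-j}.
\]
These are the known density correlations~\cite{Derrida,Frassek}.

\emph{\textbf{Discussion.}}---The matrix product duality of the open SSEP follows from $[K,Q]=-s_1$ and the product formula for the entries of $e^Q$. The commutator accounts for the bulk and the right reservoir, and the left reservoir only selects the weights. This is why one tensor serves for both directions. It also explains why inversion preserves the matrix product form: both intertwiners are series in the same operator, so their product can be computed without fusing auxiliary spaces. We leave open whether a $q$-deformed exponential plays the same role for the asymmetric exclusion process.

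\end{document}
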